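\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\begin{document}

\title{Exact Statistics of the Particles Produced Between Isometric Frames on a Poincaré Patch of $\text{AdS}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pitelli and Barroso [J. Math. Phys. {\bf 60} (2019), arXiv:1908.11742] computed the mean number of particles that a dilation by a factor $\lambda$ produces in the Robin vacuum of a conformal field on a Poincaré patch of $\text{AdS}_2$. We determine the whole probability distribution of this number, and we do the same for each transverse momentum in any dimension. The initial vacuum is a product of squeezed states, and we prove that the squeezing parameters are the roots of one explicit quantization condition on an elliptic curve. On $\text{AdS}_2$ we also obtain the mean number and the probability of producing nothing for every mass that admits a family of stable Robin vacua. The conformal mass turns out to be critical. As $\lambda\to\infty$, the mean grows like $\log\lambda$ below this mass, like $\log^2\lambda$ at it, and like a power of $\lambda$ above it. The corresponding limit laws are the Gaussian law, the law of the integral of a squared Brownian motion, and the chi-squared law.
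\end{abstract}

\maketitle

\section*{Introduction}

All inertial observers in Minkowski spacetime agree on which state is empty. When spacetime has a timelike boundary, the vacuum also depends on a boundary condition~\cite{wald,iw}, and a symmetry of the metric need not preserve that condition. Isometric observers may then disagree about particle content. This happens on the Poincaré patch of anti-de Sitter spacetime~\cite{pitelli}.

The metric of the patch $\text{PAdS}_{d+1}$ is
\begin{equation}
ds^2=\frac{-dt^2+dz^2+d\mathbf{x}^2}{z^2},\qquad z>0,\quad \mathbf{x}\in\mathbb{R}^{d-1}.
\end{equation}
Write a real scalar field as $z^{(d-1)/2}\varphi$ and expand it in real plane waves in $\mathbf{x}$. The component with transverse momentum of modulus $M$ obeys
\begin{equation}
\partial_t^2\varphi=-(A+M^2)\varphi,\qquad A=-\partial_z^2+\frac{\nu^2-1/4}{z^2}.
\end{equation}
Here $\nu^2=d^2/4+m^2$, and $m^2$ includes the curvature coupling. The conformal field has $\nu=1/2$, and on $\text{PAdS}_2$ we have $M=0$.

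The operator $A$ has a family of non-negative self-adjoint extensions exactly when $0<\nu<1$, which we assume. Near the boundary, $\varphi\simeq\varphi_-z^{1/2-\nu}+\varphi_+z^{1/2+\nu}$. The extension $A_\beta$, with $\beta>0$ a length, is defined by the Robin condition
\begin{equation}
\varphi_+=c_\beta\,\varphi_-,\qquad c_\beta=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}(2\beta)^{-2\nu}.
\label{bc}
\end{equation}
For $\nu=1/2$ this reads $\varphi=\beta\,\partial_z\varphi$ at $z=0$.

A sudden switch between Neumann and Dirichlet conditions creates infinitely many particles~\cite{ih,miyamoto}. Pitelli and Barroso~\cite{pb} observed that a sudden dilation of frames switches between two Robin conditions. For $\nu=1/2$ and $M=0$ they found a finite mean number of particles. Their Bogoliubov coefficients were later used to study detectors~\cite{pfdw}. For the massive field on a half-line, Bajnok and Hollo~\cite{bh} found the multiparticle amplitudes of a Robin switch relative to the vacuum amplitude. These works do not give the distribution of the particle number $N$.

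Here we find that distribution for the conformal field and every $M\geq0$. It is given by the product~(\ref{gen}), whose parameters are fixed by the quantization condition~(\ref{main}). For $M=0$ and every $0<\nu<1$, we then compute the mean~(\ref{mean}), the probability~(\ref{P0}) that no particle appears, and the limit laws~(\ref{laws}). These laws show that at and above the conformal mass the fluctuations of $N$ remain as large as its mean.

Our derivation of~(\ref{main}) turns an integral equation into a monodromy problem with an invariant quadratic form. We borrow this idea from Bogatyrev's work on Poincaré--Steklov equations~\cite{bogatyrev}. The closest formulas we know of are the quantization conditions proposed in Ref.~\onlinecite{cgm} for maximally supersymmetric Chern--Simons--matter theories. One of the operators considered there arises from ours in the limit $M=0$, $\lambda\to1$. An overlap formula similar in shape to~(\ref{P0}) is known for the Kondo problem~\cite{lsjv}.

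\section*{Change of Frames}

The isometry $(t,z,\mathbf{x})\to\lambda(t,z,\mathbf{x})$ multiplies $\varphi_+/\varphi_-$ by $\lambda^{-2\nu}$, so it replaces $\beta$ by $\lambda\beta$. We model the sudden change of frames as in Ref.~\onlinecite{pb}. The field starts in the vacuum of $\Omega_{\rm in}=(A_\beta+M^2)^{1/2}$, the data $(\varphi,\partial_t\varphi)$ are continuous at $t=0$, and $N$ counts the quanta of $\Omega_{\rm out}=(A_{\lambda\beta}+M^2)^{1/2}$.

The quadratic form of $A_\beta$ is
\begin{equation}
\int_0^\infty\Big|\psi'-\big(\tfrac12-\nu\big)\frac{\psi}{z}\Big|^2dz+2\nu c_\beta|\psi_-|^2,
\end{equation}
on a domain independent of $\beta$. Hence each of $\Omega_{\rm in}^2$ and $\Omega_{\rm out}^2$ is bounded by a multiple of the other. The square root is operator monotone, so
\[
S=\Omega_{\rm out}^{1/2}\Omega_{\rm in}^{-1/2}
\]
is bounded and has a bounded inverse. At $t=0$ the oscillator coordinates $\Omega^{1/2}\varphi$ are transformed by $S$, and their momenta by $(S^\top)^{-1}$. The Bogoliubov operator that mixes positive and negative frequencies is therefore
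\begin{equation}
\gamma=\tfrac12\big[S-(S^\top)^{-1}\big]=O\sinh R,
\label{gammadef}
\end{equation}
where $S=Oe^R$ is the polar decomposition.

We show below that $\gamma$ is Hilbert--Schmidt, so the two Fock representations are unitarily equivalent~\cite{shale}. Write the singular values of $\gamma$ as $\sinh r_0\geq\sinh r_1\geq\cdots$. In an eigenbasis of $R$, the initial vacuum is a product of squeezed states of the final oscillators. The $n$-th oscillator holds $2j$ quanta with probability
\[
\frac{1}{\cosh r_n}\binom{2j}{j}\Big(\frac{\tanh r_n}{2}\Big)^{2j}.
\]
Summing over $j$ and multiplying over $n$ gives
\begin{equation}
\langle s^N\rangle=\prod_{n\geq0}\big[1+(1-s^2)\sinh^2r_n\big]^{-1/2}
=\det\big[1+(1-s^2)\gamma^\top\gamma\big]^{-1/2}.
\label{gen}
\end{equation}
Thus the squeezing parameters $r_n$ determine the distribution of $N$.

Exchanging the two frames replaces $\gamma$ by $-\gamma^\top$ and leaves the $r_n$ unchanged. We therefore take $\lambda>1$ and write $L=\log\lambda$.

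\section*{Bogoliubov coefficients}

A complete set of eigenfunctions of $A_\beta$, with eigenvalue $k^2$ and normalized to $\delta(k-k')$, is~\cite{df,dr}
\begin{equation}
\psi^\beta_k(z)=\sqrt{kz}\,\frac{J_\nu(kz)+(\beta k)^{2\nu}J_{-\nu}(kz)}{\sqrt{1+2(\beta k)^{2\nu}\cos\pi\nu+(\beta k)^{4\nu}}}.
\end{equation}
Their frequencies are $\omega=\sqrt{k^2+M^2}$. Tildes will refer to the final frame. Define
\begin{equation}
\rho(x)=\frac{\sin\pi\nu}{\cosh2\nu x+\cos\pi\nu},\qquad x=-\log\beta k,\quad\tilde x=-\log\beta\tilde k .
\end{equation}

Let $\psi=\psi_k^\beta$ and $\tilde\psi=\psi_{\tilde k}^{\lambda\beta}$. On wave packets, Green's identity has a boundary term only at $z=0$. The leading terms of $J_{\pm\nu}$ then give the distributional identity
\begin{equation}
(\omega^2-\tilde\omega^2)\langle\tilde\psi,\psi\rangle=2\nu(\psi_+\tilde\psi_--\psi_-\tilde\psi_+)
=\frac{2}{\pi}\sinh(\nu L)\sqrt{k\tilde k\,\rho(\tilde x-L)\rho(x)}.
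\end{equation}
By~(\ref{gammadef}), the kernel of $\gamma$ is $(\tilde\omega-\omega)\langle\tilde\psi,\psi\rangle/(2\sqrt{\omega\tilde\omega})$. Dropping an overall sign, we obtain
\begin{equation}
\gamma(\tilde k,k)=\frac{\sinh\nu L}{\pi}\sqrt{\frac{k\tilde k}{\omega\tilde\omega}}\;\frac{\sqrt{\rho(\tilde x-L)\rho(x)}}{\omega+\tilde\omega}.
\label{kernel}
\end{equation}
For $\nu=1/2$ and $M=0$ this agrees with Eq.~(12) of Ref.~\onlinecite{pfdw}. The coefficient printed in the arXiv version of Ref.~\onlinecite{pb} is twice as large, so the number $N(\lambda)$ given there should be divided by four.

For $M=0$, the unitary change of variables to $x$ and $\tilde x$ gives
\begin{equation}
\gamma(\tilde x,x)=\sinh(\nu L)\,\frac{\sqrt{\rho(\tilde x-L)\rho(x)}}{2\pi\cosh\frac{\tilde x-x}{2}}
\leq C\,e^{\nu(L-|x|-|\tilde x-L|)-|\tilde x-x|/2},
\label{logkernel}
\end{equation}
where $C$ depends only on $\nu$. This kernel is square integrable, and~(\ref{kernel}) decreases with $M$. Hence $\gamma$ is always Hilbert--Schmidt. By dominated convergence it is continuous in $(L,M)$ in that norm, so the $r_n$ are continuous too.

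We will need one limit of~(\ref{logkernel}). Let $\nu=1/2$ and rescale $x=LX$, $\tilde x=L\tilde X$. Then $\gamma/L$ has the kernel $\gamma(L\tilde X,LX)$, which is at most $Ce^{-LD/2}$, where
\[
D=|X|+|\tilde X-X|+|1-\tilde X|-1\geq0 .
\]
The function $D$ vanishes exactly on the triangle $0\leq X\leq\tilde X\leq1$, and inside this triangle the kernel tends to $1/\pi$. For $L\geq1$ the kernel is dominated by the square integrable function $Ce^{-D/2}$. Let $\mathcal V$ be the Volterra operator on $L^2(0,1)$, whose singular values are $1/[\pi(n+\frac12)]$. As $L\to\infty$ we conclude that
\begin{equation}
\frac{\gamma}{L}\to\frac{\mathcal V}{\pi}\ \text{ in Hilbert--Schmidt norm},\qquad
\frac{\sinh r_n}{L}\to\frac{1}{\pi^2(n+\frac12)}.
\label{volterra}
\end{equation}

\section*{Squeezing spectrum of the conformal field}

In this section $\nu=1/2$ and $M\geq0$ is arbitrary. Set $a=1/(\lambda\beta)$ and $b=1/\beta$. As an operator on $L^2((M,\infty),d\omega)$, the kernel~(\ref{kernel}) is
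\begin{equation}
\gamma(\tilde\omega,\omega)=\frac{b-a}{\pi}\,\frac{\sqrt{w_a(\tilde\omega)w_b(\omega)}}{\tilde\omega+\omega},\qquad w_c(\omega)=\frac{k}{k^2+c^2}.
\end{equation}
The Stieltjes transform is injective, so $\gamma$ is injective and all the $r_n$ are positive.

Given $r>0$, define $\mu$ and $0<p<q$ by
\begin{equation}
\mu=\frac{b-a}{\sinh r},\qquad pq=ab,\qquad q-p=(b-a)\coth r .
\end{equation}
Then $p<a<b<q$ and $p^2+q^2=a^2+b^2+\mu^2$. Let $y=\sqrt{(k^2+p^2)(k^2+q^2)}$, and for $q>M$ define
\begin{equation}
\begin{aligned}
\Phi(r)&=\frac{1}{\pi T}\int_M^\infty\operatorname{artanh}\Big(\frac{\mu k}{y}\Big)\frac{d\omega}{y},\\
T&=\int_0^{\pi/2}\frac{d\alpha}{\sqrt{q^2-p^2\sin^2\alpha-M^2\cos^2\alpha}}.
\end{aligned}
\label{Phi}
\end{equation}
We will prove the following statement. \emph{The squeezing parameters are distinct, and $r_n$ is the unique solution with $q>M$ of}
\begin{equation}
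\boxed{\ \Phi(r_n)=2n+1,\qquad n=0,1,2,\ldots\ }
\label{main}
\end{equation}

\subsection*{Analytic continuation}

Let $\sinh r$ be a singular value, with real singular vectors satisfying $\gamma g_2=g_1\sinh r$ and $\gamma^\top g_1=g_2\sinh r$. Write $g_1(\omega)=\sqrt{w_a}\,u(\omega)$ and $g_2(\omega)=\sqrt{w_b}\,v(-\omega)$. The two equations become
\begin{equation}
u(\zeta)=\frac{\mu}{\pi}\int_M^\infty\frac{w_b(\omega)v(-\omega)}{\omega+\zeta}\,d\omega,\qquad
v(\zeta)=\frac{\mu}{\pi}\int_M^\infty\frac{w_a(\omega)u(\omega)}{\omega-\zeta}\,d\omega .
\label{uv}
\end{equation}
They extend $u$ holomorphically off $(-\infty,-M]$ and $v$ holomorphically off $[M,\infty)$.

We first control these functions up to the real axis. Since $w_c\leq C\omega/(1+\omega^2)$, the Cauchy--Schwarz inequality gives
\[
|u(\zeta)|^2+|v(-\zeta)|^2\leq C\,\frac{\log|\zeta|}{|\zeta|^2-1},\qquad \operatorname{Re}\zeta>0 .
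\]
The numerators in~(\ref{uv}) are therefore holomorphic in the sector $|\arg(\omega-M)|\leq\pi/4$, away from its vertex. They are $O(|\omega-M|^{1/2})$ at the vertex and $O(|\omega|^{-3/2})$ at infinity.

For $\operatorname{Im}\zeta>0$, rotate the contour about $M$ by $\pi/4$ in the integral for $u$, and by $-\pi/4$ in the integral for $v$. On the new contours, $|\omega\pm\zeta|\geq c\,(|\omega-M|+|\zeta\pm M|)$ with $c>0$. Dominated convergence now shows that $u$ and $v$ are continuous on the closed upper half-plane, and that in this half-plane
\begin{equation}
\zeta u\to u_\infty,\qquad\zeta v\to v_\infty\qquad(\zeta\to\infty),
\label{infty}
\end{equation}
with $u_\infty$ and $v_\infty$ real.

From now on, values on the real axis are limits from above. The function $u$ is real for $\zeta\geq-M$, and $v$ is real for $\zeta\leq M$. For $\omega>M$ the Plemelj formula gives
\begin{equation}
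\operatorname{Im}v(\omega)=\mu w_a(\omega)u(\omega),\qquad
\operatorname{Im}u(-\omega)=-\mu w_b(\omega)v(-\omega).
\label{plemelj}
\end{equation}

\subsection*{An invariant quadratic form}

Let $E=\sqrt{M^2-\zeta^2}$, with $\operatorname{Re}E>0$ in the upper half-plane. Then $E=\mp ik$ at $\zeta=\pm\omega$. Define
\begin{equation}
U=(b^2-E^2)u+\mu Ev,\qquad V=(a^2-E^2)v+\mu Eu,\qquad Q=uU+vV .
\end{equation}
By~(\ref{plemelj}), both $U$ and $v$ are real for $\zeta\leq M$, and both $V$ and $u$ are real for $\zeta\geq-M$. The function $y^2$ extends to the polynomial
\[
y^2=(p^2-E^2)(q^2-E^2)=(a^2-E^2)(b^2-E^2)-\mu^2E^2 .
\]
Expanding the squares gives
\begin{equation}
(b^2-E^2)Q=U^2+y^2v^2,\qquad(a^2-E^2)Q=V^2+y^2u^2 .
\label{squares}
\end{equation}
Hence $Q$ is real on the whole real axis. By~(\ref{infty}) it has a limit at infinity, so Schwarz reflection and Liouville's theorem show that it is constant:
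\begin{equation}
Q\equiv u_\infty^2+v_\infty^2>0 .
\label{Q}
\end{equation}
The strict inequality follows from the first identity in~(\ref{squares}) on $\zeta<-M$, where $y^2>0$ and $v\not\equiv0$.

This has two consequences. First, the singular values are simple. Let $(\hat u,\hat v)$ be another real solution with the same $r$. By~(\ref{plemelj}), $u\hat v-\hat uv$ is real on the real axis. It vanishes at infinity, so it vanishes identically, and $u_\infty\hat v_\infty=\hat u_\infty v_\infty$. Some nontrivial linear combination of the two solutions then has $u_\infty=v_\infty=0$. By~(\ref{Q}) that combination is zero.

Second, $q>M$. Otherwise $y^2\geq0$ at $\zeta=0$, and~(\ref{squares}) would give $(b^2-M^2)Q\geq0$. This contradicts $b<q\leq M$.

\subsection*{Quantization}

Assume for now that $M<p$, which always holds when $M=0$. Put $p_*=\sqrt{p^2-M^2}$ and $q_*=\sqrt{q^2-M^2}$, so that $y^2=(\zeta^2+p_*^2)(\zeta^2+q_*^2)$. Let $\mathcal D$ be the upper half-plane with the slit $[ip_*,iq_*]$ removed. On $\mathcal D$ choose the branch $y\sim\zeta^2$, which is positive on the real axis, and set
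\begin{equation}
F=\frac{U-iyv}{U+iyv}.
\end{equation}
By~(\ref{squares}), the product of the numerator and the denominator is $Q(\zeta^2+b^2-M^2)$. Its only zero in the closed upper half-plane lies on the slit. Thus $F$ is holomorphic and has no zeros in $\mathcal D$, and it is continuous and nonzero on the real axis. At infinity it tends to $(u_\infty-iv_\infty)/(u_\infty+iv_\infty)\neq0$.

For real $\zeta\leq M$ we have $|F|=1$. For $\zeta=\omega>M$, expressing $U$ and $v$ through the real quantities $u$ and $V$ gives
\[
(k^2+a^2)(U\pm iyv)=(y\mp\mu k)(yu\pm iV).
\]
Therefore
\begin{equation}
\log|F(\omega)|=\log\frac{y+\mu k}{y-\mu k}=2\operatorname{artanh}\frac{\mu k}{y}.
\label{modulus}
\end{equation}

The elliptic integral $\xi+i\eta=\int_0^\zeta d\zeta'/y$ maps the first quadrant onto a rectangle. Its width is $T'=\int_0^\infty d\zeta/y$, and its height is
\[
\int_0^{p_*}\frac{dt}{\sqrt{(p_*^2-t^2)(q_*^2-t^2)}}=T ,
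\]
as the substitution $t=p_*\sin\alpha$ shows. By reflection, the same integral maps $\mathcal D$ conformally onto the cylinder $0<\eta<T$, with $\xi$ taken modulo $2T'$. The real axis goes to the circle $\eta=0$, and the two banks of the slit go to the circle $\eta=T$.

Consider
\[
\Lambda(\eta)=\int_{-T'}^{T'}\log|F|\,d\xi .
\]
The Cauchy--Riemann equations give $\Lambda'(\eta)=-2\pi j$, where the integer $j$ is the winding number of $F$ around the cylinder. The function $F$ continues meromorphically across $\eta=T$, so $\Lambda$ is continuous on $[0,T]$.

At the lower end, Eq.~(\ref{modulus}) gives $\Lambda(0)=2\pi T\,\Phi(r)$. At the upper end, the points $\pm\xi+iT$ correspond to the same $\zeta$ and to opposite values of $y$. The values of $F$ at these points are reciprocal, so $\Lambda(T)=0$. Comparing the two ends, we find
\begin{equation}
\Phi(r)=j\in\mathbb{Z}.
\label{integer}
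\end{equation}

\subsection*{The value of the integer}

Take $M=0$ first. By scale invariance, $\Phi(r_n)$ depends only on $L$. It is continuous and integer valued, hence constant. We evaluate it as $L\to\infty$, choosing $ab=1$.

By~(\ref{volterra}), $r_n\to\infty$. Therefore $q/b\to1$, $\mu/q\to0$, $qT\to\pi/2$ and $\log(q/p)=L+o(1)$. Since $\mu k/y\leq\mu/q$, the function $\operatorname{artanh}$ in~(\ref{Phi}) may be replaced by its argument, with a relative error that tends to zero uniformly in $k$. Using
\[
\int_0^\infty\frac{k\,dk}{y^2}=\frac{\log(q/p)}{q^2-p^2}
\]
and~(\ref{volterra}) again, we obtain
\[
\Phi(r_n)\sim\frac{2\mu L}{\pi^2q}\sim\frac{2L}{\pi^2\sinh r_n}\to2n+1 .
\]

Now fix $a$, $b$ and $n$, and let $M$ vary. For small $M$ we have $M<p$ by continuity. Then~(\ref{integer}) applies, and $\Phi(r_n)=2n+1$ again by continuity.

For complex $M$ with $|\arg M|<\pi/8$, the kernel~(\ref{kernel}) is holomorphic in $M$ and is dominated by a multiple of the kernel at $M=0$. The eigenvalue $\sinh^2r_n$ of $\gamma^\top\gamma$ is simple for every $M>0$, so $r_n$ is real analytic in $M>0$. Writing $d\omega=k\,dk/\omega$ in~(\ref{Phi}) shows that $\Phi$ is jointly real analytic in $(r,M)$ wherever $q>M>0$. We proved that $q>M$ along the whole curve $r=r_n(M)$. The identity $\Phi(r_n)=2n+1$ therefore extends to all $M$.

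It remains to show that the solution is unique. When $r$ decreases, $\mu$ and $q$ increase while $p$ decreases. The function
\[
\operatorname{artanh}\frac{\mu k}{y}=\operatorname{arsinh}\frac{\mu k}{\sqrt{(k^2+a^2)(k^2+b^2)}}
\]
then increases. Both $y/q=\sqrt{(k^2+p^2)(1+k^2/q^2)}$ and $qT$ decrease, so $yT$ decreases. Hence $\Phi$ is strictly decreasing in $r$, which completes the proof of~(\ref{main}).

Equations~(\ref{gen}) and~(\ref{main}) give the full distribution of $N$. In particular, they give its tail. Since $r_1<r_0$, the singularity of~(\ref{gen}) nearest to the origin in the variable $s^2$ is an inverse square root at $s^2=\coth^2r_0$. Darboux's method yields, as $j\to\infty$,
\begin{equation}
\operatorname{Prob}(N=2j)\sim\frac{\tanh^{2j}r_0}{\sqrt{\pi j}\,\cosh r_0}\prod_{n\geq1}\Big(1-\frac{\sinh^2r_n}{\sinh^2r_0}\Big)^{-1/2}.
\end{equation}

\section*{Fields of arbitrary mass}

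We now allow any $0<\nu<1$. Except in the last subsection we take $M=0$, which covers $\text{PAdS}_2$.

\subsection*{Mean number}

By~(\ref{logkernel}), $\langle N\rangle=\operatorname{tr}\gamma^\top\gamma=\pi^{-2}\sinh^2(\nu L)\,I(L)$, where
\[
I(l)=\iint\frac{\rho(\tilde x-l)\rho(x)}{4\cosh^2\frac{\tilde x-x}{2}}\,dx\,d\tilde x .
\]
The Fourier transforms of $\rho(x)$ and of $1/[4\cosh^2(x/2)]$ are, respectively,
\begin{equation}
\hat\rho(\xi)=\frac{\pi}{\nu}\,\frac{\sinh(\pi\xi/2)}{\sinh(\pi\xi/2\nu)}\qquad\text{and}\qquad\frac{\pi\xi}{\sinh\pi\xi}.
\label{fourier}
\end{equation}
The convolution theorem gives
\begin{equation}
I(l)=\frac{\pi^2}{2\nu^2}\int_0^\infty h(\xi)\cos(\xi l)\,d\xi,\qquad
h(\xi)=\frac{\xi\tanh(\pi\xi/2)}{\sinh^2(\pi\xi/2\nu)}.
\label{I}
\end{equation}
Therefore
\begin{equation}
\langle N\rangle=\frac{\sinh^2\nu L}{2\nu^2}\int_0^\infty h(\xi)\cos(\xi L)\,d\xi .
\label{mean}
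\end{equation}

\subsection*{Probability of producing no particles}

By~(\ref{gen}), this probability is $P_0=\det(1+\gamma^\top\gamma)^{-1/2}$. We will express the determinant through Wiener--Hopf operators. For $0\leq l\leq L$ let
\[
f_l=(\beta e^l)^{-2\nu},\qquad
g_l(t)=\frac{1}{2\pi f_l}\int_0^\infty\rho(\log\beta\omega+l)\,e^{-\omega|t|}\,d\omega .
\]
The Stieltjes representation of $1/(s^\nu+f_l)$, obtained from its jump across $s<0$, shows that
\[
\hat g_l(\xi)=\frac{1}{|\xi|^{2\nu}+f_l}.
\]

Let $H_l$ be the operator on $L^2(0,\infty)$ with kernel $g_l(t+t')$. It is Hilbert--Schmidt because $I(0)$ is finite. It factors as $H_l=B_l^\top B_l$, where $B_l$ is the Laplace transform followed by multiplication by $[\rho(\log\beta\omega+l)/2\pi f_l]^{1/2}$. Put
\[
\delta=f_0-f_L=2\sqrt{f_0f_L}\,\sinh\nu L .
\]
Comparison with~(\ref{kernel}) gives $\gamma=\delta B_LB_0^\top$. Hence $\det(1+\gamma^\top\gamma)=\det(1+\delta^2H_LH_0)$.

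Now set $\chi=\hat g_L/\hat g_0$, so that $\chi=1+\delta\hat g_L$ and $1/\chi=1-\delta\hat g_0$. Let $W(\chi)$ be the compression to $L^2(0,\infty)$ of the Fourier multiplier $\chi$. The product of two compressions differs from the compression of the product by the part of the convolution that runs over the negative half-line. This gives
\begin{equation}
W(\chi)W(1/\chi)=1+\delta^2H_LH_0 .
\end{equation}
Moreover, $\log\chi$ is the Fourier transform of the even integrable function
\[
\ell(t)=2\nu\int_0^Lf_l\,g_l(t)\,dl .
\]

We evaluate the determinant by the standard argument for the strong Szegő theorem~\cite{bs}. Let $W_\pm$ be the Wiener--Hopf operators whose convolution kernels are the restrictions of $\ell$ to $\pm t>0$. Then $W(\chi^{\pm1})=e^{\pm W_-}e^{\pm W_+}$. The commutator $[W_-,W_+]$ is the square of the Hilbert--Schmidt operator with kernel $\ell(t+t')$. The Helton--Howe--Pincus formula states that
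\[
\det(e^Xe^Ye^{-X}e^{-Y})=e^{\operatorname{tr}[X,Y]}
\]
for bounded operators $X,Y$ with a trace class commutator~\cite{hh}. Consequently,
\[
\log\det(1+\gamma^\top\gamma)=\int_0^\infty t\,\ell(t)^2\,dt=\frac{\nu^2}{\pi^2}\int_0^L\!\!\int_0^LI(l-l')\,dl\,dl' .
\]
Inserting~(\ref{I}), we arrive at
\begin{equation}
P_0=\exp\left[-\int_0^\infty\frac{\tanh(\pi\xi/2)\,\sin^2(\xi L/2)}{\xi\,\sinh^2(\pi\xi/2\nu)}\,d\xi\right].
\label{P0}
\end{equation}

The function $[h(\xi)-h(0)]/\xi^2$ is integrable, and $h(0)=2\nu^2/\pi$. Since $\int_0^\infty\xi^{-2}\sin^2(\xi L/2)\,d\xi=\pi L/4$, the Riemann--Lebesgue lemma gives
\begin{equation}
P_0\sim C_\nu\,\lambda^{-\nu^2/2}\qquad(\lambda\to\infty),
\end{equation}
with $C_\nu>0$. For $\nu=1/2$ the overlap of the two vacua thus decays as $\lambda^{-1/16}$. This exponent is the known dimension of the operator that changes a Dirichlet condition into a Neumann one.

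\subsection*{Approach to the invariant boundary conditions}

The limit $L\to\infty$ describes the approach to the Neumann condition and, after exchanging the frames, the approach to the Dirichlet condition. Let $Z$ be a standard Gaussian variable and $\mathcal B_t$ a standard Brownian motion, and let $\Rightarrow$ denote convergence in distribution. We claim that
\begin{equation}
\begin{aligned}
0<\nu<\tfrac12:&\quad\langle N\rangle\sim\frac{\nu\tan\pi\nu}{\pi}\,L,&\quad&\frac{N-\langle N\rangle}{\sqrt{\operatorname{Var}N}}\Rightarrow Z,\\
\nu=\tfrac12:&\quad\langle N\rangle\sim\frac{L^2}{2\pi^2},&\quad&\frac{N}{\langle N\rangle}\Rightarrow2\int_0^1\mathcal B_t^2\,dt,\\
\tfrac12<\nu<1:&\quad\langle N\rangle\sim\frac{\lambda^{2\nu-1}}{4\nu^2\sin^2(\pi/2\nu)},&\quad&\frac{N}{\langle N\rangle}\Rightarrow Z^2 .
\end{aligned}
\label{laws}
\end{equation}

Let $\nu<1/2$. Write the integral in~(\ref{mean}) as $\frac12\int_{\mathbb R}h(\xi)e^{i\xi L}d\xi$ and shift the contour upward. The nearest singularity is the double pole at $\xi=2i\nu$. It contributes $(8\nu^3/\pi)\tan(\pi\nu)\,e^{-2\nu L}[L+O(1)]$, which gives the stated mean.

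Next, the triangle inequality in~(\ref{logkernel}) gives $\gamma(\tilde x,x)\leq Ce^{-(1/2-\nu)|\tilde x-x|}$. By Young's inequality, $\|\gamma\|$ is bounded uniformly in $L$. By~(\ref{gen}), each cumulant of $N$ is a sum over $n$ of a fixed polynomial in $\sinh^2r_n$ with no constant term. Every cumulant is therefore $O(\langle N\rangle)$, whereas
\[
\operatorname{Var}N=2\sum_n\sinh^2r_n\cosh^2r_n\geq2\langle N\rangle\to\infty .
\]
The standardized cumulants of order three and higher tend to zero, which proves the Gaussian limit.

For the other two cases, suppose that $\epsilon\gamma\to\gamma_\infty$ in Hilbert--Schmidt norm with $\epsilon\to0$, after a unitary change of variables. Then $\epsilon^2\langle N\rangle\to\operatorname{tr}\gamma_\infty^\top\gamma_\infty$. Since the determinant is continuous in trace norm, Eq.~(\ref{gen}) also gives
\begin{equation}
\langle e^{-\tau\epsilon^2N}\rangle\to\det(1+2\tau\gamma_\infty^\top\gamma_\infty)^{-1/2},\qquad\tau\geq0 .
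\label{laplace}
\end{equation}

For $\nu=1/2$, Eq.~(\ref{volterra}) lets us take $\epsilon=\pi/L$ and $\gamma_\infty=\mathcal V$. Here $\operatorname{tr}\mathcal V^\top\mathcal V=1/2$, and the limit in~(\ref{laplace}) is $(\cosh\sqrt{2\tau})^{-1/2}$. This is the Laplace transform of $\int_0^1\mathcal B_t^2\,dt$ found by Cameron and Martin~\cite{cm}.

For $\nu>1/2$, take $\epsilon=\lambda^{1/2-\nu}$ and shift $\tilde x\to\tilde x+L$ in~(\ref{logkernel}). The kernel of $\epsilon\gamma$ is bounded by, and converges pointwise to,
\[
\gamma_\infty(\tilde x,x)=\frac{1}{2\pi}\sqrt{\rho(\tilde x)\rho(x)}\;e^{(x-\tilde x)/2}.
\]
This kernel has rank one, and it is square integrable because $2\nu>1$. By~(\ref{fourier}), its squared norm is
\[
\frac{\hat\rho(i)^2}{4\pi^2}=\frac{1}{4\nu^2\sin^2(\pi/2\nu)}.
\]
Equation~(\ref{laplace}) then shows that the Laplace transform of $N/\langle N\rangle$ tends to $(1+2\tau)^{-1/2}$, which is that of $Z^2$. This proves~(\ref{laws}).

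\subsection*{Higher dimensions}

For $d\geq2$, the number of particles per unit boundary volume is the integral of $\langle N\rangle$ over transverse momenta. By~(\ref{kernel}), $\langle N\rangle$ is bounded at small $M$. At large $M$, put $\omega=Ms$. Then $M^{2\nu}\rho(\log\beta k)$ is bounded by a multiple of $(s^2-1)^{-\nu}$ and converges to a positive multiple of it. Also,
\[
\int_1^\infty\!\!\int_1^\infty\frac{(s^2-1)^{-\nu}(\tilde s^2-1)^{-\nu}}{(s+\tilde s)^2}\,ds\,d\tilde s<\infty ,
\]
because $(s+\tilde s)^2\geq4s\tilde s$. By dominated convergence, $M^{4\nu}\langle N\rangle$ has a finite positive limit. The density of particles is therefore finite if and only if $4\nu>d-1$. For the conformal field it is finite on $\text{PAdS}_3$ and diverges logarithmically on $\text{PAdS}_4$.

\section*{Conclusions}

We have determined the probability distribution of the number of conformal particles produced by a sudden dilation of frames, for each transverse momentum and in any dimension. All the squeezing parameters follow from the single condition~(\ref{main}). The same result solves the counting problem for a change between any two positive Robin parameters of a free field of mass $M$ on a half-line.

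On $\text{PAdS}_2$ the mean number and the probability of producing nothing are given by single integrals for all $0<\nu<1$. The conformal mass separates two mechanisms for the divergence near the invariant boundary conditions. Below it, more and more oscillators are excited by bounded amounts and $N$ concentrates around its mean. Above it, a single strongly squeezed oscillator carries almost all the particles.

For $\nu\neq1/2$ we have not found the individual $r_n$, since the invariant quadratic form used here relies on the weights being rational in $k$. Special conformal transformations, which make the boundary condition depend on time, also remain to be treated.

\end{document}
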